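\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Fast solvers on cubical meshes]{Fast solvers for finite element differential forms on cubical meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a preconditioner for both families of finite element differential forms on cubical meshes, the tensor product family and the serendipity family. It applies to all form degrees and all dimensions, on unstructured and curvilinear meshes. Given a solver for the lowest order elements, the condition number is bounded independently of the mesh size and of the polynomial degree $r$. One application takes $O(N\log r)$ operations and $O(N)$ storage for $N$ unknowns. In three dimensions this yields preconditioners of nearly linear complexity in $H^1$, $H(\curl)$, and $H(\div)$ on hexahedral meshes. The construction rests on the fact that, in suitable orthonormal bases of polynomials, differentiation is an accretive triangular matrix. Its resolvents are smoothing operators which commute with the exterior derivative and never raise the degree.
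\end{abstract}

\maketitle

\section{Introduction}
In this paper we show that the linear systems produced by finite element differential forms on cubical meshes can be preconditioned optimally in nearly linear time, however large the polynomial degree. We consider the inner product
\begin{equation}\label{form}
a(u,v)=(u,v)_{L^2(\Omega)}+\tau^2(du,dv)_{L^2(\Omega)},\qquad \tau>0,
\end{equation}
on the tensor product space $\cQ_r^-\Lambda^k(\T)$ of \cite{ABB} and on the serendipity space $\cS_r\Lambda^k(\T)$ of Arnold and Awanou \cite{AA}. The dimension $n$, the form degree $k$, and the polynomial degree $r$ are arbitrary. The mesh $\T$ is conforming and shape regular, and may be unstructured, graded, and curvilinear. A mild combinatorial condition is imposed at the vertices; for the usual boundary conditions it is automatic when $n\le3$.

Let $A$ be the matrix of \eqref{form} and let $N=r^n\#\T$, which is the order of the number of unknowns. Suppose that a preconditioner $B_0$ with condition number $c_0$ is available for the lowest order space $\cQ_1^-\Lambda^k(\T)$. We give an explicit matrix $B$ for which
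$$
\cond(BA)\le Cc_0,
$$
and which is applied with $CN\log(r+1)$ operations, $CN$ storage, and one call of $B_0$. The constant $C$ depends only on $n$ and on the shape regularity. No matrix is factorized and no eigenproblem is solved. The precise statement is Theorem~\ref{main}. On affine meshes $A$ has $O(N)$ nonzero entries. If the lowest order problem has a solver of linear complexity, the conjugate gradient method then reaches accuracy $\varepsilon$ in $O(N\log(r+1)\log\varepsilon^{-1})$ operations.

The search for such a method began with the space $H^1$. Pavarino \cite{Pavarino} proved that the Schwarz method on vertex patches is robust in the degree for tensor product elements, and Marchena-Men\'endez and Kirby \cite{MK} did the same for serendipity elements in two dimensions. These methods leave a large problem to be solved on each patch. For tensor product elements in $H^1$, fast methods were developed using wavelets \cite{BSS}, substructuring \cite{KL}, auxiliary dyadic grids \cite{BCCD}, and, on a box, alternating directions \cite{FT}.

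For the rest of the de~Rham complex, the lowest order case is well understood through the work of Hiptmair \cite{Hiptmair}, Arnold, Falk, and Winther \cite{AFW00}, and Hiptmair and Xu \cite{HX}. At high order, Pazner, Kolev, and Dohrmann \cite{PKD} showed that the tensor product spaces are spectrally equivalent to lowest order spaces on the Gauss--Lobatto grid; see \cite{Qin} for variable order. That grid is strongly anisotropic, and the algebraic multigrid used on it is not covered by a convergence theory. Brubeck and Farrell \cite{BF} obtained solvers costing $O(Nr)$ operations, whose robustness in $r$ is supported by experiments. Degree-independent estimates without a fast algorithm include the decompositions of Falk and Winther \cite{FW25} on simplicial meshes and the discrete potentials of Hu and Li \cite{HL} on tensor grids.

To our knowledge, no preconditioner with a proven degree-independent bound and nearly linear cost was available for $H(\curl)$ or $H(\div)$ on unstructured hexahedral meshes. We also know of none for serendipity elements with $k<n$, even on a single cube. There the absence of a tensor product structure rules out separation of variables and the Gauss--Lobatto grid alike.

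It may help to describe the method for $H(\curl)$ in three dimensions. To each vertex, edge, face, and cell $f$ of the mesh we attach one problem on the reference cube, whose unknown is required to have zero tangential trace on the sides not containing $f$. Its solution is symmetrized in the directions normal to $f$ and copied onto all the cells which contain $f$. Each reference problem is solved approximately by a matrix
$$
\sum_{j=0}^J t_j^2\bigl(\eta^{-2}R_jR_j^T+\grad\, R_jR_j^T\grad^T\bigr),
$$
where $\eta=\tau/h$, the numbers $t_j$ decrease geometrically, and $J$ is about $2\log_2r$. The matrix $R_j$ consists of six back substitutions through an array of polynomial coefficients, two in each direction. For $H(\div)$ the gradient is replaced by the curl, and for $H^1$ the second term is dropped. The sum has the form of the multilevel preconditioner of \cite{BPX}, with the splitting of \cite{Hiptmair}. The new point is that the levels are not given by grids or subspaces. They come from the resolvents of a triangular matrix, and so they respect any downward closed set of polynomial degrees.

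There are three further sections. Section~2 fixes notation and proves the one-dimensional result on which the method rests. Section~3 defines the preconditioner, analyzes the reference problems, and reduces the serendipity spaces to a simpler complex. It then derives the main theorem from a decomposition of finite element forms into components attached to the faces of the mesh. That decomposition is established in Section~4.

\section{Notation and preliminaries}
Let $I=[-1,1]$ and let $L_a$ be the Legendre polynomials, with $L_a(1)=1$. Set $\ell_0=1$, $\ell_1=x$, and $\ell_a=L_a-L_{a-2}$ for $a\ge2$. Then $d\ell_a=(2a-1)L_{a-1}\,dx$ for $a\geq1$, and $\ell_a(\pm1)=0$ for $a\ge2$. We say that $x^a$ and $d(x^a)$ have \emph{weight} $a$, and write
$$
\cB_a=\operatorname{span}\{\ell_a,d\ell_a\},\qquad \cA_a=\cB_0\oplus\dots\oplus\cB_a=\cP_a\oplus\cP_{a-1}\,dx .
$$
The polynomial forms on $I^n$ are the graded tensor product of $n$ copies of the polynomial forms on $I$. An operator in one variable may therefore be applied in the $i$th variable, with the usual sign if it changes the form degree, and it keeps its $L^2$ bound. We write $\|\cdot\|$ for the norm of $L^2(I^n)$. A \emph{cochain map} is a linear map which preserves the form degree and commutes with $d$.

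For a multi-index $\alpha$, let $\cB_\alpha=\cB_{\alpha_1}\otimes\dots\otimes\cB_{\alpha_n}$ and let $s(\alpha)$ be the sum of those $\alpha_i$ which are at least $2$. We work with the two complexes
\begin{equation}\label{complexes}
\cQ_r^-\Lambda=\bigoplus_{\max_i\alpha_i\le r}\cB_\alpha,\qquad
\cM_r\Lambda=\bigoplus_{s(\alpha)\le r}\cB_\alpha,\qquad r\ge1,
\end{equation}
and use $V$ to denote either one, with $V^k$ its $k$-forms. The first is the tensor product complex and the second is auxiliary. Each is a sum of spaces $\cA_{\alpha_1}\otimes\dots\otimes\cA_{\alpha_n}$ with all $\alpha_i\ge1$. Hence $V$ is invariant under every operator in one variable which preserves each $\cA_a$, $a\ge1$.

The serendipity space of \cite{AA} is
\begin{equation}\label{defS}
\cS_r\Lambda^k=\cP_r\Lambda^k+\cJ_r\Lambda^k+d\cJ_{r+1}\Lambda^{k-1}.
\end{equation}
Here $\cJ_r\Lambda^k$ is spanned by the forms $\kappa(x^\gamma dx_\sigma)$ with
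$$
\#\sigma=k+1,\qquad |\gamma|\ge r,\qquad |\gamma|-\#\{i\notin\sigma:\gamma_i=1\}\le r-1,
$$
and $\kappa$ is contraction with the vector field $x$ \cite[Proposition~3.1]{AA}.

A \emph{cubical mesh} $\T$ of $\Omega\subset\R^n$ consists of cells $K=F_K(I^n)$, where the $F_K$ are diffeomorphisms. Two cells meet, if at all, in a common face, on which $F_{K'}^{-1}\circ F_K$ is the restriction of a symmetry of the cube. Faces may have any dimension from $0$ to $n$; those of dimension $n-1$ are called facets. We fix a union $\Gamma$ of boundary facets, possibly empty, and write $\omega_f$ for the set of cells containing the face $f$. We make two assumptions.
\begin{itemize}
\item[(M1)] There are numbers $h_K>0$ and $\rho$ such that $|DF_K|\le\rho h_K$ and $|DF_K^{-1}|\le\rho/h_K$. At most $\rho$ cells meet at a vertex, and $h_K\le\rho h_{K'}$ when $K$ meets $K'$.
\item[(M2)] For each vertex $z$, the cells of $\omega_z$ can be ordered as $K_1,K_2,\dots$ so that each $K_j$ meets the union of the earlier cells and of the facets in $\Gamma$ through $z$ in a union of facets of $K_j$.
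\end{itemize}
Condition (M2) says that the link of $z$ is shellable relative to $\Gamma$. Suppose that $\Gamma=\emptyset$ or $\Gamma=\partial\Omega$. Then (M2) holds for every mesh of a Lipschitz domain if $n\le3$. Indeed, triangulated spheres and balls of dimension at most two are shellable, and a partial shelling of such a sphere can be completed \cite{DK}; for $\Gamma=\partial\Omega$ one first cones off the boundary of the link. It also holds for Cartesian meshes of Lipschitz domains in every dimension. There, after reflections, the cells at $z$ are orthants indexed by a downward closed family of subsets of $\{1,\dots,n\}$, and we order them by increasing or decreasing cardinality, respectively.

The finite element space $V(\T)$ consists of the forms whose pullback to $I^n$ from each cell belongs to $V$, whose traces on faces are single valued, and whose traces on $\Gamma$ vanish. The space $\cS_r\Lambda^k(\T)$ is defined likewise. We identify a form on $K$ with its pullback, and write $\|u\|_K$ for the $L^2(I^n)$ norm of the pullback. The letter $C$ denotes constants depending only on $n$ and $\rho$. By (M1),
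\begin{equation}\label{scale}
C^{-1}a(u,u)\le\sum_K h_K^{n-2k}\bigl(\|u\|_K^2+\tau^2h_K^{-2}\|du\|_K^2\bigr)\le Ca(u,u)
\end{equation}
for $k$-forms $u$. This is the only property of $a$ that we use, so bounded and uniformly positive coefficients may be inserted in \eqref{form}. In $V(\T)$ we use the usual \emph{hierarchical basis}, assembled from products of the factors $(1\pm x)/2$, $\ell_a$ with $a\ge2$, and $d\ell_a$ with $a\ge1$.

We need two standard tools. The first is the fictitious space lemma \cite{Nep}, in matrix form.

\begin{lemma}\label{fict}
Let $A$ be symmetric positive definite and let $F$ be a rectangular matrix. Suppose that $(Fy)^TA(Fy)\le c_1|y|^2$ for all $y$, and that every vector $u$ can be written as $Fy$ with $|y|^2\le c_2\,u^TAu$. Then the eigenvalues of $FF^TA$ lie in $[1/c_2,c_1]$.
\end{lemma}

The second is von Neumann's inequality. A real matrix $D$ is \emph{accretive} if $u^TDu\ge0$ for all real $u$.

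\begin{lemma}\label{vN}
Let $D_1,\dots,D_n$ be accretive matrices with spectra in the open right half plane $\mathbb H$, acting on different factors of a tensor product of Euclidean spaces. If $\phi$ is a bounded holomorphic matrix valued function on $\mathbb H^n$, then $\|\phi(D_1,\dots,D_n)\|\le\sup_{\mathbb H^n}\|\phi\|$.
\end{lemma}

Indeed, the Cayley transform of each $D_i$ is a contraction and so has a unitary dilation \cite[Chapter~I]{NF}. The tensor product of these dilations reduces the claim to the case of commuting unitary operators.

We come now to the one-dimensional result. Let $Y_1$ consist of the elements of $\cA_r$ whose $0$-form part vanishes at $x=1$, and let $Y_2$ consist of those whose $0$-form part vanishes at both endpoints. In both spaces the $1$-forms have the orthonormal basis $e^1_a=\sqrt{a-1/2}\,L_{a-1}\,dx$, $1\le a\le r$. For $m=1,2$, the $0$-forms of $Y_m$ have a unique orthonormal basis $e^0_b$, $m\le b\le r$, in which $e_b^0$ has degree $b$ and positive leading coefficient. We define an upper triangular matrix $D$ by
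$$
de^0_b=\sum_{a=m}^bD_{ab}\,e^1_a .
$$

\begin{lemma}\label{oned}
In both cases $D$ is accretive, has positive diagonal, and satisfies $\|D\|\le3r^2$ and $\|D^{-1}\|\le2$. For any leading principal submatrix of $D$ and any $t>0$, the matrices $D$, $(\Id+tD)^{-1}$, and their transposes can be applied in a number of operations proportional to their order.
\end{lemma}
\begin{proof}
In $Y_1$, the polynomial $e_b^0$ is a positive multiple of
$$
p_b=L_b-b^{-2}\sum_{j<b}(2j+1)L_j,
$$
since $p_b(1)=0$ and $\int_I p_bq=-2b^{-2}q(1)$ whenever $\deg q<b$. We have $p_b(-1)=(-1)^b(b+1)/b$ and $\|p_b\|^2=2(b+1)^2/(b^2(2b+1))$. Integrating by parts and using $L_{a-1}'(1)=a(a-1)/2$, we find
\begin{equation}\label{D1}
D_{ab}=\frac12\sqrt{(2a-1)(2b+1)}\,\Bigl[(-1)^{a+b}+\frac{a(a-1)}{b(b+1)}\Bigr],\qquad a\le b .
\end{equation}

In $Y_2$, the polynomial $e_b^0$ is a positive multiple of $(x^2-1)L_b''$, whose squared norm is $2(b-1)b(b+1)(b+2)/(2b+1)$. By parity, $D_{ab}=0$ if $b-a$ is odd. Otherwise let $\epsilon\in\{0,1\}$ be the common parity of $a\le b$. Then $L'_{a-1}-L'_{a-1}(1)x^\epsilon$ is $1-x^2$ times a polynomial of degree less than $b-2$, so it is orthogonal to $e_b^0$. Since $\int_I(1-x^2)x^\epsilon L_b''=4$, integration by parts gives
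\begin{equation}\label{D2}
D_{ab}=\frac{\sqrt{(2a-1)(2b+1)}\;a(a-1)}{\sqrt{(b-1)b(b+1)(b+2)}},\qquad a\le b,\quad b-a\text{ even}.
\end{equation}

Consider an upper triangular matrix with entries $f_ag_b$, $a\le b$, where $g_a>0$ and the ratio $\lambda_a=f_a/g_a$ is nonnegative and nondecreasing. With $w_a=\sum_{b\ge a}g_bu_b$, summation by parts shows that
$$
\sum_{a\le b}f_ag_bu_au_b=\sum_a\lambda_a(w_a-w_{a+1})w_a\ge\frac12\sum_a\lambda_a(w_a^2-w_{a+1}^2)\ge0 .
$$
The matrix \eqref{D2} is of this type on each parity class. The matrix \eqref{D1} is the sum of two such matrices, the first conjugated by $\operatorname{diag}((-1)^a)$. So $D$ is accretive in both cases.

The diagonal is positive and the entries are at most $2r+1$ in modulus, which gives the bound on $\|D\|$. The bound on $D^{-1}$ is Poincar\'e's inequality on $I$. Finally, multiplication and back substitution with $D$ or $D^T$ require only two running sums like $w_a$.
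\end{proof}

\section{The preconditioner}
We first define the preconditioner for the complexes \eqref{complexes}; see \eqref{defB}. Theorem~\ref{local} analyzes its local part, and Theorem~\ref{seren} transfers it to the serendipity spaces. These results are combined in Theorem~\ref{main}.

For $0\le m\le n$, let
$$
X_m=V\cap\bigl(Y_2^{\otimes m}\otimes Y_1^{\otimes(n-m)}\bigr).
$$
These are the forms in $V$ whose trace vanishes on every facet of $I^n$ that does not contain the face $x_{m+1}=\dots=x_n=-1$. When $m=n$ we require in addition that $n$-forms have mean value zero. Then $X_m$ is a subcomplex of $V$. It has an orthonormal basis consisting of the products $e^{\epsilon_1}_{\alpha_1}\otimes\dots\otimes e^{\epsilon_n}_{\alpha_n}$ with $\alpha$ in the index set of \eqref{complexes}, the volume form being omitted when $m=n$. Operators on $X_m$ are identified with their matrices in this basis.

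Let $f\not\subset\Gamma$ be a face of the mesh of dimension $m$. In each cell of $\omega_f$, choose the reference coordinates so that $f$ is given by $x_{m+1}=\dots=x_n=-1$ and so that $x_1,\dots,x_m$ agree on $f$ for all these cells. For $u\in X_m$, let $E_fu$ be zero outside $\omega_f$, and on each cell of $\omega_f$ let it be the average of the pullbacks of $u$ under the permutations of $x_{m+1},\dots,x_n$. By this symmetry the traces of $E_fu$ on faces containing $f$ are single valued. Its traces on all other faces vanish. Thus $E_f:X_m\to V(\T)$ is a cochain map, whatever the number and arrangement of the cells around $f$.

On $Y_1$ and $Y_2$, let $\iota$ be the operator which takes $e_a^1$ to $e_a^0$ and kills $0$-forms. On $Y_2$ it also kills $e_1^1$. Then $d\iota+\iota d$ acts as the matrix $D$ on both the $0$-forms and the $1$-forms, except that it kills $e^1_1$ in $Y_2$. Let $\iota_i$ and $D_i$ denote $\iota$ and $d\iota+\iota d$ applied in the $i$th variable. Since $D$ is triangular, they preserve $X_m$. The $D_i$ commute with each other, with $d$, and with all the $\iota_l$, and
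\begin{equation}\label{cartan}
d\iota_i+\iota_id=D_i,\qquad\|\iota_i\|\le1,\qquad\|du\|\le\sum_i\|D_iu\| .
\end{equation}

Given $\eta>0$, set $J=1+\lceil2\log_2r\rceil$ and $t_j=2^{-j}\min(\eta,1)$, and define
$$
R_j=\prod_{i=1}^n(\Id+t_jD_i)^{-2}\quad(0\le j<J),\qquad R_J=\Id .
$$
For a sequence $y=(u_j,v_j)_{j=0}^J$ with $u_j\in X_m^k$ and $v_j\in X_m^{k-1}$, put
$$
F_{m,\eta}\,y=\sum_{j=0}^Jt_j\bigl(\eta^{-1}R_ju_j+dR_jv_j\bigr),\qquad |y|^2=\sum_{j=0}^J\bigl(\|u_j\|^2+\|v_j\|^2\bigr).
$$

Finally, let $E_0$ be the inclusion of $\cQ_1^-\Lambda^k(\T)$ into $V^k(\T)$, and let $A_0$ be the matrix of $a$ on $\cQ_1^-\Lambda^k(\T)$. Let $B_0$ be a symmetric positive definite matrix, scaled so that the eigenvalues of $B_0A_0$ lie in $[1/c_0,1]$. For each face $f$, let $h_f$ be the size $h_K$ of some cell containing $f$, and write $F_f=F_{\dim f,\,\tau/h_f}$. The preconditioner for $V^k(\T)$ is
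\begin{equation}\label{defB}
B=E_0B_0E_0^T+\sum_{f\not\subset\Gamma}h_f^{2k-n}\,E_fF_fF_f^TE_f^T .
\end{equation}

\begin{thm}[Local equivalence]\label{local}
Let $\eta>0$, $F=F_{m,\eta}$, and $\|u\|_\eta^2=\|u\|^2+\eta^2\|du\|^2$. Then $\|Fy\|_\eta\le C|y|$ for all $y$, and every $u\in X_m^k$ can be written as $Fy$ with $|y|\le C\|u\|_\eta$.
\end{thm}
\begin{proof}
The complex $Y_2$ is the orthogonal sum of the subcomplex $\R\,dx$, on which $d$ and $\iota$ vanish, and of its complement. This splits $X_m$ into orthogonal subcomplexes invariant under all our operators, and we treat each separately. A variable in which the factor is $\R\,dx$ plays no role and can be ignored. At least one variable remains, since the volume form was omitted from $X_n$. So we may assume that every $D_i$ acts as $D$.

Lemma~\ref{vN} then applies to $\mathbf D=(D_1,\dots,D_n)$ on the full tensor product. A holomorphic function of $\mathbf D$ is a polynomial in the $D_i$, so it preserves $X_m$ and commutes with $d$ and the $\iota_i$.

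For $z\in\mathbb H^n$, write $|z|=\max_i|z_i|$, and let $\chi_j(z)=\prod_i(1+t_jz_i)^{-2}$ for $j<J$ and $\chi_J=1$. Thus $R_j=\chi_j(\mathbf D)$. We use the elementary bounds
\begin{equation}\label{dyadic}
|\chi_j(z)|\le\min\bigl(1,(t_j|z|)^{-2}\bigr)\quad(j<J),\qquad
\sum_j\min\bigl(t_j|z|,(t_j|z|)^{-1}\bigr)^2\le C .
\end{equation}
They show that the row vector $(t_jz_i\chi_j(z))_{j<J}$ is bounded on $\mathbb H^n$. Also $t_J\|D_i\|\le C$ by Lemma~\ref{oned}. From \eqref{cartan} and Lemma~\ref{vN}, for any forms $w_j\in X_m$,
$$
\Bigl\|\sum_jt_j\,dR_jw_j\Bigr\|\le\sum_i\Bigl\|\sum_jt_jD_iR_jw_j\Bigr\|\le C\Bigl(\sum_j\|w_j\|^2\Bigr)^{1/2}.
$$
Taking $w_j=v_j$ bounds the second part of $Fy$, which is closed. Taking $w_j=u_j$ bounds $\eta\|dFy\|$. The first part of $Fy$ is bounded in $L^2$ because $\|R_j\|\le1$ and $\sum_jt_j\le2\eta$. This proves the first assertion.

For the second, we telescope the functions $2\chi_j-\chi_j^2$ and obtain
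\begin{equation}\label{telescope}
1=\chi_0(2-\chi_0)+\sum_{j=1}^J\chi_j\mu_j,\qquad
\mu_j=\Bigl(1-\frac{\chi_{j-1}}{\chi_j}\Bigr)(2-\chi_j-\chi_{j-1}).
\end{equation}
Since $|1+\zeta|\le|1+2\zeta|$ on $\mathbb H$, each of the two factors of $\mu_j$ is at most $C\min(1,t_j|z|)$ in modulus.

Next, $|\sum_iz_i^{1/2}|\ge(|z|/2)^{1/2}$ on $\mathbb H^n$, and every monomial in the expansion of $(\sum_iz_i^{1/2})^{n+1}$ is divisible by some $z_i$. Dividing the expansion by its sum, we get holomorphic functions $g_i$ with
$$
\sum_iz_ig_i(z)=1,\qquad|g_i(z)|\le C/|z| .
$$
Let $G_j=\sum_i\iota_i\,(g_i\mu_j)(\mathbf D)$. By \eqref{cartan}, $\mu_j(\mathbf D)=G_jd+dG_j$. By \eqref{dyadic}, the column vector $(t_j^{-1}g_i\mu_j)_{j\ge1}$ is bounded on $\mathbb H^n$. Hence
$$
\sum_{j\ge1}t_j^{-2}\|G_jw\|^2\le C\|w\|^2,\qquad w\in X_m .
$$
For $j\ge1$ we take $u_j=\eta t_j^{-1}G_jdu$ and $v_j=t_j^{-1}G_ju$. These reproduce the terms $R_j\mu_j(\mathbf D)u$ arising from \eqref{telescope}, with the required bound.

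There remains the term $R_0w$, where $w=(2\,\Id-R_0)u$ satisfies $\|w\|_\eta\le3\|u\|_\eta$. If $\eta\le1$, then $t_0=\eta$, and we take $u_0=w$, $v_0=0$. If $\eta>1$, then $t_0=1$. In that case $G_0=\iota_1D_1^{-1}$ has norm at most $2$ and satisfies $G_0d+dG_0=\Id$, so we take $u_0=\eta G_0dw$ and $v_0=G_0w$.
\end{proof}

We turn to the serendipity spaces, which we shall exhibit as the range of a sparse projection. Fix $r$ and $k$, and set $q=r+k$. Consider a block $\cB_\alpha$ with $0<s=s(\alpha)\le q$. On it write $d=d'+d''$, where $d'$ acts in the variables with $\alpha_i\ge2$ and $d''$ in those with $\alpha_i=1$. Let $\kappa'$ be the sum, over the variables with $\alpha_i\ge2$, of the operators which take $d\ell_a$ to $a\ell_a$ and kill $\ell_a$. Then $d'\kappa'+\kappa'd'=s$, and $d''$ anticommutes with $d'$ and $\kappa'$. For a product of the factors $\ell_a$ and $d\ell_a$, or for a form monomial, let $\nu$ be the number of differentials $dx_i$ in variables of weight $1$. Let $\Pi$ be the projection which keeps the products with $\nu\le q-s$ and kills the others. We define
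$$
\Phi=\Id+s^{-1}d''\kappa',\qquad\pi=\Phi\,\Pi\,\Phi^{-1},
$$
noting that $\Phi^{-1}=\Id-s^{-1}d''\kappa'$. On the blocks with $s(\alpha)=0$ we take $\Phi=\Pi=\pi=\Id$. This defines $\pi$ on $\cM_q\Lambda$.

\begin{thm}[Serendipity projection]\label{seren}
The operator $\pi$ is a cochain map and a projection. It commutes with the symmetries of the cube and with traces on its faces, satisfies $\|\pi u\|\le C\|u\|$, and maps $\cM_q\Lambda^k$ onto $\cS_r\Lambda^k$.
\end{thm}
\begin{proof}
We have $d\Phi=d'+s^{-1}d''(s-d'\kappa')=\Phi d'$. Since $\Pi$ commutes with $d'$, it follows that $\pi$ commutes with $d$. Each of $d''$, $\kappa'$, and $\Pi$ commutes with symmetries. The trace on $x_i=\pm1$ kills $\cB_\alpha$ if $\alpha_i\ge2$, and otherwise it commutes with these three operators and leaves $s$ unchanged.

For the bound, write $u=\sum u_\alpha$ with $u_\alpha\in\cB_\alpha$. Since $\|a\ell_a\|\le C\|d\ell_a\|$, the norm of $\pi$ on each block is at most $C$. Moreover, $\pi=\Id$ on $\cB_\alpha$ unless $s(\alpha)>q-n$, and $\cB_\alpha\perp\cB_\beta$ unless $|\alpha_i-\beta_i|\le2$ for all $i$. Therefore
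$$
\|\pi u-u\|^2\le C\sum_{s(\alpha)>q-n}\|u_\alpha\|^2 .
$$
Now expand $u$ orthogonally in products of the factors $L_{\beta_i}$ and $L_{\beta_i-1}dx_i$. Only indices with $s(\beta)\le q$ occur. Because $L_b=\ell_b+\ell_{b-2}+\cdots$, each coefficient of $u_\alpha$ is a sum of coefficients of this expansion with $\beta\ge\alpha$. If $s(\alpha)>q-n$, these indices satisfy $\beta_i\le\alpha_i+n$. So the sum has at most $C$ terms, and the basis functions involved have comparable norms. Hence the right-hand side above is at most $C\|u\|^2$.

To identify the range, we first work with $x^a$ in place of $\ell_a$. Let $\cH_\alpha$ be the span of the form monomials with weight $\alpha_i$ in the $i$th variable, and let $\cN_\alpha$ be the span of those among them with $s(\alpha)+\nu\le q$. A monomial $x^\gamma dx_\sigma\in\cH_\alpha$ satisfies
$$
|\gamma|=|\alpha|-\#\sigma,\qquad
|\gamma|-\#\{i\notin\sigma:\gamma_i=1\}=s(\alpha)+\nu-\#\sigma .
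$$
Together with the homotopy formula $d\kappa+\kappa d=|\alpha|$ on $\cH_\alpha$, this shows that \eqref{defS} is the $k$-form part of
$$
\R\oplus\bigoplus_{\alpha\ne0}(\kappa\cN_\alpha+d\kappa\cN_\alpha).
$$
If $s(\alpha)=0$, the summand contains all the $k$-forms of $\cH_\alpha$, since $k+1\le q$. If $s=s(\alpha)>0$, we claim that it equals $\Phi\cN_\alpha$.

Write $\kappa=\kappa'+\kappa''$, and let $w\in\cN_\alpha$. The operators $d'$ and $\kappa'$ preserve $\nu$, while $d''$ raises it and $\kappa''$ lowers it by one. Hence
$$
\Phi^{-1}\kappa w=\kappa w-s^{-1}d''\kappa'\kappa''w\in\cN_\alpha,\qquad
\kappa\Phi w=\kappa w+s^{-1}\kappa''d''\kappa'w\in\cN_\alpha .
$$
The first relation and $d\Phi=\Phi d'$ give $\kappa\cN_\alpha+d\kappa\cN_\alpha\subset\Phi\cN_\alpha$. The second and $\kappa d'+d'\kappa=s$ give $\kappa\Phi w=s^{-1}\kappa d'\kappa\Phi w\in\kappa\cN_\alpha$. Then $|\alpha|\Phi w=d\kappa\Phi w+\kappa\Phi d'w$ yields the opposite inclusion.

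Finally, let $U$ be the cochain map which in each variable takes $x^a$ to the monic multiple of $\ell_a$. By the claim, $\pi\cM_q\Lambda^k=U\cS_r\Lambda^k$. Since $U$ is injective, it suffices to show that $U\cS_r\Lambda^k\subset\cS_r\Lambda^k$.

Let $w\in\Phi\cN_\alpha$ be a $k$-form. Its monomials satisfy $s(\alpha)+\nu\le q+1$. Each monomial of $Uw-w$ arises from one of them by lowering some weights by even amounts. Every variable so changed lowers $s+\nu$ by at least $2$. Indeed, $s$ drops by at least $2$, and if $\nu$ rises, then the new weight is $1$ and $s$ drops by at least $3$. So the monomials of $Uw-w$ satisfy $s+\nu\le q-1$. Such a monomial either has $s=0$ or is taken into some $\cN_\beta$ by $\Phi^{-1}$. In both cases it belongs to $\cS_r\Lambda^k$.
\end{proof}

Thus $\pi$, applied cell by cell, projects $\cM_{r+k}\Lambda^k(\T)$ onto $\cS_r\Lambda^k(\T)$. As a basis of the latter space we take the forms $\Phi\phi$, where $\phi$ runs over the hierarchical basis functions with $\Pi\phi=\phi$. In these bases the matrix of $\pi$ has at most $C$ nonzero entries in each row and column. The preconditioner for $\cS_r\Lambda^k(\T)$ is $\pi B\pi^T$, where $B$ is given by \eqref{defB} for $V=\cM_{r+k}\Lambda$.

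We can now state the main result of the paper.

\begin{thm}[Optimal preconditioning]\label{main}
Let $\T$ be a cubical mesh satisfying \textup{(M1)} and \textup{(M2)}, and let $0\le k\le n$, $r\ge1$, and $\tau>0$. Let $A$ be the matrix of \eqref{form} on $\cQ_r^-\Lambda^k(\T)$ or on $\cS_r\Lambda^k(\T)$, and let $B$ be the preconditioner defined above for that space. Then, with $C$ depending only on $n$ and $\rho$:
\begin{enumerate}
\item The eigenvalues of $BA$ lie in $[1/(Cc_0),C]$.
\item Apart from one application of $B_0$, the matrix $B$ can be applied with at most $Cr^n\log(r+1)\,\#\T$ arithmetic operations and $Cr^n\,\#\T$ storage.
\end{enumerate}
\end{thm}

The lower bound in (1) requires a stable splitting of an arbitrary finite element form, which the next proposition supplies. Call an operator on piecewise forms \emph{locally bounded} if the norm of its output on each cell $K$, or at each face of $K$, is at most $C$ times the sum of the norms $\|\cdot\|_{K'}$ of its input over the cells $K'$ within $C$ layers of $K$.

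\begin{prop}\label{decomp}
Let $V$ be one of the complexes \eqref{complexes}. There are locally bounded cochain maps $P_0:V(\T)\to\cQ_1^-\Lambda(\T)$ and $P_f:V(\T)\to X_{\dim f}$, $f\not\subset\Gamma$, such that
$$
u=P_0u+\sum_{f\not\subset\Gamma}E_fP_fu,\qquad u\in V(\T).
$$
\end{prop}

The proof occupies Section~\ref{sec:decomp}. Granting it, we prove Theorem~\ref{main}.

\begin{proof}
Consider first the space $V^k(\T)$. By \eqref{defB}, $B=FF^T$ with
$$
Fy=E_0B_0^{1/2}y_0+\sum_fh_f^{k-n/2}E_fF_fy_f .
$$
Each cell has $3^n$ faces, and $\|E_fw\|_K\le\|w\|$. So \eqref{scale} and Theorem~\ref{local} give $a(Fy,Fy)\le C|y|^2$.

Conversely, let $u\in V^k(\T)$. Choose $y_0$ with $B_0^{1/2}y_0=P_0u$, and use Theorem~\ref{local} to choose $y_f$ with $h_f^{k-n/2}F_fy_f=P_fu$. Then $Fy=u$ and
$$
|y|^2\le c_0\,a(P_0u,P_0u)+C\sum_fh_f^{n-2k}\bigl(\|P_fu\|^2+\tau^2h_f^{-2}\|dP_fu\|^2\bigr).
$$
The maps $P_0$ and $P_f$ commute with $d$ and are locally bounded, and neighboring cells have comparable sizes. Hence the right-hand side is at most $Cc_0\,a(u,u)$. Lemma~\ref{fict} now gives (1) for $V^k(\T)$.

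By Theorem~\ref{seren} and \eqref{scale}, $a(\pi u,\pi u)\le Ca(u,u)$, and $\pi$ is the identity on $\cS_r\Lambda^k(\T)$. So $\pi F$ also satisfies the hypotheses of Lemma~\ref{fict}, which gives (1) for the serendipity space.

For (2), note that $\dim X_m\le Cr^n$ and that each line of the index set is an initial segment. By Lemma~\ref{oned}, $d$, $R_j$, and their transposes are applied line by line in $Cr^n$ operations. Hence $F_fF_f^T$ costs $Cr^n\log(r+1)$, and its levels can be accumulated one at a time.

The operator $E_f$ consists of a symmetrization, a change to the hierarchical basis, and a signed copy. The change of basis acts in one variable at a time. The derivatives of the hierarchical $0$-form factors are multiples of the $e_a^1$, so it is multiplication by $D$ and a diagonal scaling on $0$-form factors, and a diagonal scaling on $1$-form factors. Thus $E_f$ and $E_f^T$ cost $Cr^n$. The matrices $E_0$ and $\pi$ are sparse, and the mesh has at most $3^n\#\T$ faces.
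\end{proof}

We add two remarks. First, $B$ depends on the geometry only through the sizes $h_f$ and through $B_0$. On affine cells with piecewise constant coefficients, $A$ has at most $C$ nonzero entries in each row, because the one-dimensional Gram matrices are banded. This justifies the operation count for the full solution stated in the introduction. On curvilinear cells the theorem holds unchanged, but $A$ must be applied by quadrature, for instance in $O(Nr)$ operations by sum factorization.

Second, the theorem applies to mixed methods for the Hodge Laplacian. The proof below shows that $\Id-P_0=dG+Gd$ with $G$ locally bounded. So $du=d(v_0+Gdu)$ for any lowest order form $v_0$ with $dv_0=P_0du$. The discrete Poincar\'e constants of $V(\T)$ are therefore bounded in terms of those of $\cQ_1^-\Lambda(\T)$ and the largest $h_K$. Applying $\pi$ gives the same for the serendipity complex. In the absence of harmonic forms, the mixed method is then stable uniformly in $r$ \cite{AFW10}, and the preconditioners for degrees $k-1$ and $k$ form an optimal block diagonal preconditioner for it \cite{MW}.

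\section{Decomposition into face components}\label{sec:decomp}
It remains to prove Proposition~\ref{decomp}. We decompose forms first on one cube, then on the cells around a face, and then on the whole mesh. All the operators must preserve $V$, so we cannot multiply by cutoff functions. The following lemma provides a substitute. Here and below, \emph{bounded} means bounded in $L^2$ by $C$, and $y=(1+x)/2$.

\begin{lemma}\label{cutoff}
There are operators $\Psi^+$, $\Psi^-$, and $Z$ on the polynomial forms on $I$, preserving the form degree, with the following properties.
\begin{enumerate}
\item The $\Psi^\pm$ preserve $\cA_a$ for each $a\ge1$, have sum $\Id$, and are interchanged by the reflection of $I$. For $0$-forms, $(\Psi^\pm u)(\pm1)=u(\pm1)$ and $(\Psi^\pm u)(\mp1)=0$. Both $\Psi^\pm$ and $d\Psi^\pm-\Psi^\pm d$ are bounded.
\item $Z$ is a cochain map which preserves the value at $y=0$ and takes $\cA_a$ into $\cA_{\lfloor a/2\rfloor}$. It is bounded from $L^2$ of the interval $0<y<1$ to $L^2$ of the interval $0<y<2$.
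\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi(a)=2\lfloor a/6\rfloor+(a\bmod2)$, and define a cochain map $\Sigma$ by $\Sigma L_a=L_{\varphi(a)}$. It commutes with reflection, preserves both endpoint values, and is the identity on $\cA_1$. For $a\ge2$ it takes $\cA_a$ into $\cA_{\lfloor a/2\rfloor}$. It is bounded on $0$-forms, because $\varphi$ is three to one and $\|L_{\varphi(a)}\|\le C\|L_a\|$. For $a\ge1$, $\Sigma\ell_a$ is either $0$ or $\ell_{\varphi(a)}$, and the nonzero images are distinct. Since the $d\ell_a$ are orthogonal with increasing norms, $\Sigma$ is also bounded on $1$-forms.

For a $1$-form $w$, let $c(w)=\frac34\int_I(1-x^2)w$. For a $0$-form $u$ we then have $c(du)=\frac32\int_Ixu\,dx$, which is a bounded functional of $u$. Define
$$
Mu=x\,\Sigma u+c(du)(1-x^2),\qquad Mw=x\,\Sigma w-c(w)\,x\,dx .
$$
Then $M1=x$, $Mx=1$, and $M\,dx=0$, so $M$ preserves $\cA_1$. It preserves $\cA_a$ for $a\ge2$ because $\lfloor a/2\rfloor+1\le a$. It is bounded, anticommutes with reflection, and satisfies
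$$
(Mu)(\pm1)=\pm u(\pm1),\qquad dMu-Mdu=\bigl(\Sigma u-c(du)\,x\bigr)\,dx .
$$
So $\Psi^\pm=(\Id\pm M)/2$ have the properties in (1).

For (2), let $\Delta_t$ be the pullback by $y\mapsto ty$, and take $Z=(2\Delta_{1/4}-\Delta_{1/2})\Sigma$. The first factor fixes constants and kills $y$ and $dy$, so $Z\cA_1\subset\cA_0$. The other properties are inherited from $\Sigma$.
\end{proof}

In the coordinates $y_i$, the cube is $[0,1]^n$. For $R\subset\{1,\dots,n\}$, let $V_R$ consist of the forms in $V$ with zero trace on $y_i=0$ for all $i\in R$. Let $V_R^{\mathrm{sym}}$ consist of those which are also invariant under permutations of the variables not in $R$.

\begin{lemma}\label{cube}
For each $R$ there are bounded cochain maps $V_R\to V_{R'}^{\mathrm{sym}}$, one for each $R'\supset R$, whose sum is the identity of $V_R$.
\end{lemma}
\begin{proof}
We use downward induction on $R$. It suffices to split $u\in V_R$, by bounded cochain maps, into its symmetrization and elements of the spaces $V_{R\cup\{i\}}$, $i\notin R$. The difference between $u$ and its symmetrization is a linear combination of terms $w-\theta^*w$, where $w\in V_R$ is a permutation of $u$ and $\theta$ transposes two variables not in $R$. Say these are $y_1$ and $y_2$. We must write $w-\theta^*w$ as the sum of a form with zero trace on $y_1=0$ and a form with zero trace on $y_2=0$, using operators which act only in these two variables.

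Let $v=Z_1Z_2w$, where $Z_i$ is $Z$ in the $i$th variable. The identity
$$
w-v=(\Id-Z_1)w+Z_1(\Id-Z_2)w
$$
is a splitting of the required kind for $w-v$, and hence also gives one for $\theta^*(w-v)$. To treat $v-\theta^*v$, consider the linear maps
$$
\phi_0=(y_1,y_2),\quad\phi_1=(y_1+y_2,y_2),\quad\phi_2=(y_2,y_1+y_2),\quad\phi_3=(y_2,y_1).
$$
They are invertible and take $[0,1]^2$ into $[0,2]^2$, so each $\phi_j^*Z_1Z_2$ is a bounded cochain map. Consecutive maps agree on $y_2=0$, on $y_1=0$, and on $y_2=0$, respectively. Therefore
$$
v-\theta^*v=\sum_{j=0}^2(\phi_j^*v-\phi_{j+1}^*v)
$$
is a splitting of the required kind, provided that $\phi_j^*v\in V$.

To check this, let $a,b\ge1$. The image of $\cA_a\otimes\cA_b$ under $Z_1Z_2$ has total weight at most $\lfloor a/2\rfloor+\lfloor b/2\rfloor$, and linear maps preserve total weight. This number is at most $\max(a,b)$ and at most $s(a,b)$. So both complexes \eqref{complexes} are preserved.
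\end{proof}

For a face $g$, let $V(\omega_g)$ be the space of forms on the cells of $\omega_g$ which belong to $V$ on each cell, have single valued traces, and have zero trace on the facets in $\Gamma$ that contain $g$. Fix a vertex $z$ of $g$, and in each cell of $\omega_g$ place $z$ at $y=0$. A face $f\ni z$ of such a cell is spanned by a set $R$ of coordinate directions. Just as in Section~3, we can copy a form in $V_R^{\mathrm{sym}}$ onto the cells of $\omega_g$ which contain $f$ and extend it by zero. We again call this map $E_f$, and we write $V_f^{\mathrm{sym}}$ for its domain. If $f$ lies in no facet in $\Gamma$ that contains $g$, we call $f$ \emph{free}. In that case $E_f$ maps into $V(\omega_g)$.

The next lemma removes a form one cell at a time, in the spirit of \cite{CF} and \cite{EV}.

\begin{lemma}\label{star}
There are bounded cochain maps $T_f:V(\omega_g)\to V_f^{\mathrm{sym}}$, indexed by the free faces $f\ni z$, with $\sum_fE_fT_f=\Id$. Moreover, there is an operator $H_g$ on $V(\omega_g)$, lowering the form degree by one, such that $H_g$, $dH_g$, and $H_gd$ are bounded and $dH_g+H_gd=\Id-Q_g$. Here $Q_g$ is the orthogonal projection onto the constant $0$-forms in $V(\omega_g)$.
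\end{lemma}
\begin{proof}
Give $\omega_g$ the order induced from (M2). The intersection of $K_j\in\omega_g$ with an earlier cell of $\omega_g$, or with a facet in $\Gamma$ containing $g$, is a face containing $g$. By (M2) it lies in a facet of $K_j$ which belongs to an earlier cell or to $\Gamma$, and this facet also contains $g$. So $K_j$ meets the union of the earlier cells of $\omega_g$ and of the facets in $\Gamma$ containing $g$ in a union of facets $y_i=0$, $i\in R_j$.

Suppose that $u\in V(\omega_g)$ vanishes on the cells before $K_j$. Then $u|_{K_j}\in V_{R_j}$, and we split it by Lemma~\ref{cube}. Each piece belongs to a face $f$ which contains all the directions in $R_j$. Such a face lies in none of the facets $y_i=0$, $i\in R_j$. Hence it is free and lies in no earlier cell. Subtracting from $u$ the images of the pieces under the $E_f$, we obtain a form which vanishes on $K_j$ and on all the earlier cells. After at most $\rho$ steps nothing is left. This defines the $T_f$.

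If $f\ne z$, choose a direction $i$ of $f$. Integration in $y_i$ from $0$ is a bounded operator $H$ on $V_f^{\mathrm{sym}}$ with $dH+Hd=\Id$. Now let $f=z$. In one variable, let $p$ take a $1$-form to its primitive of mean zero, and let $\mu$ take a $0$-form to its mean, each killing forms of the other degree. Let $H$ be $\sum_i\mu_1\cdots\mu_{i-1}p_i$ followed by symmetrization. It is bounded, and $dH+Hd=\Id-\mu_1\cdots\mu_n$ on $V_z^{\mathrm{sym}}$.

Thus $\tilde H=\sum_fE_fHT_f$ is bounded, and $\Id-d\tilde H-\tilde Hd$ kills forms of positive degree and takes $0$-forms to constants. So the cohomology of $V(\omega_g)$ consists only of its constants, and $d$ has a bounded right inverse on its range. We take for $H_g$ the Moore--Penrose inverse of $d$, for which $dH_g$ and $H_gd$ are orthogonal projections.
\end{proof}

Finally, we prove Proposition~\ref{decomp}. We follow Weil's proof of the de~Rham theorem \cite[Chapter~II]{BT}, with Lemma~\ref{cutoff} in place of a partition of unity. The double complex was applied to finite elements in \cite{FW15}.

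\begin{proof}
For a vertex $z$ of a cell, let $\Psi_z$ be the tensor product of the operators $\Psi^\pm$, with the signs of the coordinates of $z$. On each cell $\sum_z\Psi_z=\Id$. The trace of $\Psi_zu$ vanishes on the faces not containing $z$. On a face containing $z$, it is $\Psi_z$ applied to the trace of $u$. So $\Psi_z$ preserves single valuedness of traces, and its output can be extended by zero outside $\omega_z$.

For $p\ge0$, let $\mathcal C^p$ consist of the alternating families $c=(c_{z_0\dots z_p})$, indexed by tuples of vertices of a common cell. Here $c_{z_0\dots z_p}\in V(\omega_g)$, where $g$ is the smallest face containing $z_0,\dots,z_p$. Set $\mathcal C^{-1}=V(\T)$. Let $\delta:\mathcal C^p\to\mathcal C^{p+1}$ be the \v Cech coboundary, given by the alternating sum of restrictions. Let $\partial=(-1)^pd$ on $\mathcal C^p$, and let $\mathbf d=\delta+\partial$, so that $\mathbf d^2=0$.

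Define $\psi:\mathcal C^p\to\mathcal C^{p-1}$ by
$$
(\psi c)_{z_1\dots z_p}=\sum_z\Psi_zc_{zz_1\dots z_p},
$$
with $\psi=0$ on $\mathcal C^{-1}$. Evaluating on each cell, we see that $\delta\psi+\psi\delta=\Id$. Hence
$$
\mathbf d\psi+\psi\mathbf d=\Id+W,\qquad W=\partial\psi+\psi\partial=\pm(d\psi-\psi d).
$$
The operator $W$ is locally bounded by Lemma~\ref{cutoff}, and it commutes with $\mathbf d$ and with $\partial$. It lowers $p$ and raises the form degree, so $W^{n+1}=0$. Therefore $\psi(\Id+W)^{-1}$ is a contracting homotopy for $\mathbf d$.

Let $\gamma$ be the component of this homotopy which maps $\mathcal C=\bigoplus_{p\ge0}\mathcal C^p$ to $\mathcal C^{-1}$, that is,
$$
\gamma c=\sum_z\Psi_z\bigl((\Id+W)^{-1}c\bigr)_z .
$$
The $\mathcal C^{-1}$ component of the homotopy identity gives $d\gamma=\gamma\mathbf d$ on $\mathcal C$. For $u\in V(\T)$ we also have $\gamma\delta u=u$ and $\mathbf d\delta u=\delta du$.

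Let $H$ and $Q$ act on the components of $\mathcal C^p$, $p\ge0$, as $(-1)^pH_g$ and $Q_g$. Then
$$
\Theta=\Id-\mathbf dH-H\mathbf d=Q-\delta H-H\delta
$$
is locally bounded and commutes with $\mathbf d$. It lowers the degree of forms of positive degree, and it takes $0$-forms to constants. So $\Theta^{n+1}$ takes values in families of constants. Set
$$
P_0=\gamma\,\Theta^{n+1}\delta .
$$
This is a locally bounded cochain map. Its range lies in $\cQ_1^-\Lambda(\T)$, because $d$ and the $\Psi_z$ preserve $\cA_1^{\otimes n}$.

With $H'=H\sum_{j=0}^n\Theta^j$ we have $\Id-\Theta^{n+1}=\mathbf dH'+H'\mathbf d$. Consequently
\begin{equation}\label{homotopy}
u-P_0u=\sum_z\bigl(d\Psi_zG_zu+\Psi_zG_zdu\bigr),\qquad
G_zu=\bigl((\Id+W)^{-1}H'\delta u\bigr)_z\in V(\omega_z).
\end{equation}
The operators $G_z$ are locally bounded. So are the $dG_z$, since $\partial$ commutes with $W$ and $\partial H$ is bounded. So are the $G_zd$, since
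$$
H'\delta d=(H\partial+H\delta)\sum_{j=0}^n\Theta^j\delta
$$
and $H\partial$ is bounded.

Now apply Lemma~\ref{star} with $g=z$, and call the resulting maps $T_{z,f}$. The free faces are those which contain $z$ and do not lie in $\Gamma$. The operator $\Psi_z$ acts alike in all the variables normal to $f$, so $\Psi_zE_f=E_f\Psi_z$. Moreover, it takes $V_f^{\mathrm{sym}}$ to symmetric forms with zero trace on all the facets that do not contain $f$. Put
$$
S_f=\sum_{z\in f}\Psi_zT_{z,f}G_z,\qquad P_f=dS_f+S_fd .
$$
Then $P_f$ is a cochain map. It takes values in $X_{\dim f}$; when $f$ is a cell, the mean value condition on $n$-forms holds by Stokes' theorem. It is locally bounded, because $S_fd$ is and because
$$
d\Psi_zT_{z,f}G_z=(d\Psi_z-\Psi_zd)T_{z,f}G_z+\Psi_zT_{z,f}\,dG_z .
$$
Inserting $\sum_fE_fT_{z,f}=\Id$ in \eqref{homotopy}, we obtain $u-P_0u=\sum_fE_fP_fu$, as required.
\end{proof}

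\end{document}
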